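\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\wt{\widetilde}
\def\ol{\overline}
\def\HH{\mathbb{H}}
\def\CC{\mathcal{C}}

\begin{document}

\title{Singularities of virtual fibrations of hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed hyperbolic 3-manifold virtually fibers so that the
singularities of the monodromy occur in any prescribed proportions, up to an
arbitrarily small error. At the same time, finitely many given closed geodesics
can be turned into orbits of the suspension flow, with given numbers of prongs.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M=\HH^3/\Gamma$ is a closed, oriented, hyperbolic 3-manifold.
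A closed surface subgroup of $\Gamma$ is either quasi-Fuchsian or a virtual
fiber. Both kinds exist, by the theorems of Kahn--Markovic \cite{KM} and of Agol
and Wise \cite{A1,A2,W}. The next problem is to find out how varied these
surfaces can be in a single manifold.

Much is known on the quasi-Fuchsian side. Masters \cite{Ma}, building on
\cite{CLR}, produced such subgroups with arbitrarily thick convex cores. Those
of \cite{KM} are nearly Fuchsian, and those of Rao \cite{R} approximate covers
of any given quasi-Fuchsian manifold of genus two. Virtual fibers are harder to
control. They come from Agol's criterion, which locates the cohomology class of
a fibration but does not describe its monodromy. They are also rigid, since the
monodromy determines the commensurability class of $M$.

We shall show that the singularities of the monodromy are nevertheless
flexible. A \textit{virtual fibration} of $M$ is a fibration of a finite cover
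over $S^1$, with connected fiber. Its monodromy $f$ is pseudo-Anosov. Let
$\delta_k(f)$ be the number of $k$-pronged singular points of $f$. If the fiber
has genus $g$, the numbers
$$w_k(f)=\frac{(k-2)\,\delta_k(f)}{4g-4},\qquad k\geq 3,$$
form a probability vector $w(f)$, by the Euler--Poincar\'e formula. Up to
normalization, this is the invariant of fibered commensurability studied by
Calegari, Sun and Wang \cite[Lemma 3.11]{CSW}. It does not change when a
fibration is lifted to a cover, and its support does not change within a fibered
face. We regard a non-singular orbit of a pseudo-Anosov flow as having two
prongs.

\begin{thm}\label{main}
Let $M$ be a closed, oriented, hyperbolic 3-manifold. Suppose we are given a
probability vector $(w_3,w_4,\dots)$, a number $\epsilon>0$, distinct primitive
oriented closed geodesics $\gamma_1,\dots,\gamma_r$ in $M$, and integers
$k_1,\dots,k_r\geq 2$. Then $M$ has a virtual fibration, with monodromy $f$,
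such that
\begin{enumerate}
\item $\sum_k|w_k(f)-w_k|<\epsilon$, and
\item for each $i$, the suspension flow of $f$ has a closed orbit with exactly
$k_i$ prongs, whose image in $M$ is freely homotopic to a positive power of
$\gamma_i$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $M$ be as above.
\begin{enumerate}
\item There are virtual fibrations of genus $g\to\infty$ for which all but
$o(g)$ singular points have four prongs. The same is true with any $k\geq3$ in
place of four.
\item There are virtual fibrations of genus $g\to\infty$ with only $o(g)$
singular points altogether.
\item For every non-trivial $\gamma\in\Gamma$ and every $k\geq2$, there is a
virtual fiber whose Cannon--Thurston map is exactly $k$-to-one over each fixed
point of $\gamma$.
\end{enumerate}
\end{cor}

\noindent\textit{Remarks:}\\
1. One would like to know whether $M$ has a virtual fibration with orientable
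invariant foliations. This amounts to having no odd-pronged singularities. By
\cite{Mc}, it is also the condition for the dilatation to be detected by the
homology of finite covers of the fiber. We do not settle this question.
Corollary \ref{cor} makes the odd singularities an arbitrarily small fraction of
the total, but the method does not remove them.\\
\\
2. The classes of our fibrations lie close to the boundary of a fibered cone,
near the class of a quasi-Fuchsian surface. If $r=0$, this surface may be taken
to cover any given quasi-Fuchsian surface in $M$, whether thick or nearly
Fuchsian.\\
\\
3. The idea of studying a sutured manifold by placing it in a closed fibered
manifold is used by Landry, Minsky and Taylor \cite{LMT}, who are free to choose
the closed manifold. Here it must cover $M$. For the forcing of closed orbits by
foliations, see also \cite{BR}.\\

\noindent\textbf{Outline of proof}

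We build a compact 3-manifold with an explicit flow, and embed it in a finite
cover of $M$. Lemma \ref{prong} gives a criterion for closed orbits of such a
flow to reappear, with the same number of prongs, in the pseudo-Anosov flow of a
fibered cone. The criterion needs closed surfaces which isolate the given flow
from the rest of the manifold. These are assembled from quasi-Fuchsian surfaces
whose limit sets lie in prescribed thin strips, which are supplied by Lemma
\ref{strip}.

In the final section we construct the flow from a flat surface with two slits.
The orbits which it forces account for all but two units of the Euler
characteristic of a certain closed surface, and this gives the first conclusion
of the theorem.

\section{General facts about covers and fibrations}

We write $\Lambda(H)$ and $\Omega(H)$ for the limit set and the domain of
discontinuity of a subgroup $H<\Gamma$. Quasi-Fuchsian groups will always be
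groups of closed orientable surfaces. By tameness and the covering theorem, a
finitely generated $H<\Gamma$ with $\Omega(H)\neq\emptyset$ is convex cocompact
(see \cite{AFW}). Its \textit{Kleinian manifold}
$$\ol M_H=(\HH^3\cup\Omega(H))/H$$
is then compact.

We shall cut Kleinian manifolds along properly embedded surfaces, and paste
pieces together along the cuts by maps induced by elements of $\Gamma$, so that
the two sides of each cut fit together. If no cut is left unglued and the result
is compact and connected, then it is again of the form $\ol M_H$. Indeed its
interior is complete, and maps to $M$ by a local isometry.

\begin{thm}[\cite{KM}; see also \cite{CF}]\label{km}
Any two disjoint, closed, round discs in $S^2_\infty$ are separated by the limit
set of a quasi-Fuchsian subgroup of $\Gamma$.
\end{thm}

\begin{thm}[\cite{A2,HW,Mi}]\label{sep}
Every convex cocompact subgroup of $\Gamma$ is a retract of a finite-index
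subgroup. If $H_1,\dots,H_m$ are convex cocompact and $g_i\in\Gamma$, then
$g_0H_1g_1\cdots H_mg_m$ is closed in the profinite topology of $\Gamma$.
\end{thm}

We also use two facts from \cite{Sc}. Finitely generated subgroups of surface
groups are separable. A compact subset of the cover corresponding to a separable
subgroup embeds in an intermediate finite cover.

Now let $W$ be a closed, oriented 3-manifold. We identify $H_2(W;\mathbb R)$
with $H^1(W;\mathbb R)$, and denote the Thurston norm by $x$. By Gabai \cite{G},
$x$ is half the Gromov norm. So it does not increase under continuous maps, and
pulling back to a finite cover multiplies it by the degree.

Suppose that $W$ is hyperbolic. A \textit{fibered cone} $\CC$ is the open cone
on a fibered face of the unit ball. By Thurston \cite{T}, the fibrations in
$\CC$ have a common Euler class $e$, and
\begin{equation}\label{euler}
-e(u)\leq x(u),\quad\text{with equality exactly when }u\in\ol\CC.
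\end{equation}
By Fried \cite{F}, they also have a common pseudo-Anosov suspension flow, which
we denote by $\phi_\CC$.

\begin{thm}[{\cite[Theorem 5.1]{A1}, with \cite{A2}}]\label{agol}
If $W$ is closed and hyperbolic, and $u\in H^1(W;\mathbb Z)$ is non-zero, then
the pull-back of $u$ to some finite cover lies in the closure of a fibered cone.
\end{thm}

Finally, let $v$ be a smooth vector field, and let $\mu$ be an invariant
probability measure. For a class $u$ represented by a closed form $\omega$, put
$u(\mu)=\int\omega(v)\,d\mu$.

\begin{thm}[\cite{Sch}]\label{sch}
Let $v$ be a smooth vector field on a closed manifold. If an integral class $u$
is positive on every invariant probability measure, then $v$ has a global
cross-section dual to $u$.
\end{thm}

\section{Flows in bundles: prong criterion}

\begin{dfn}
A \textit{plug} is a compact 3-manifold $X$ with a smooth, nowhere zero vector
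field $v$ transverse to $\partial X$. We co-orient $\partial X$ by $v$. Let $o$
be a closed orbit, and let $\wt o$ be a lift to the universal cover $\wt X$ of
its component. We call $o$ \textit{solitary} if no non-trivial covering
translation which preserves $\wt o$ preserves another flow line, or a component
of $\partial\wt X$. We say that $o$ has \textit{type $k$} if every iterate of its
return map has fixed point index $1-k$ at $o$.
\end{dfn}

Both properties pass to lifts in finite covers, and are unaffected by reversing
the flow.

\begin{lem}[Prong criterion]\label{prong}
Let $W$ be a closed, oriented, hyperbolic 3-manifold, let $\CC$ be a fibered
cone with Euler class $e$, and let $(X,v)$ be a plug embedded in $W$. Suppose
that
\begin{itemize}
\item[a.] each component of $\partial X$ has negative Euler characteristic and
is not a fiber, and $e([\partial X])=\chi(\partial X)$;
\item[b.] some class in $\ol\CC$ is positive on every $v$-invariant probability
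measure in $X$.
\end{itemize}
Then every solitary orbit of type $k\geq2$ is freely homotopic to a $k$-pronged
closed orbit of $\phi_\CC$, traversed once. Distinct solitary orbits give
distinct orbits of $\phi_\CC$.
\end{lem}

\begin{proof}
The invariant probability measures in $X$ form a compact set. So the class in
(b) can be perturbed and scaled to an integral class $\alpha\in\CC$ with the
same positivity. Represent $\alpha$ by a non-singular closed form $\omega$.

By (a) and \eqref{euler}, the surface $\partial X$ is norm-minimizing, hence
incompressible, and $[\partial X]\in\ol\CC$. By the Roussarie--Thurston theorem
\cite[Theorem 4]{T}, we may isotope the fibration so that its tangencies with
$\partial X$ are all saddles. Let $I_+$ and $I_-$ count the saddles at which the
co-orientations agree and disagree. Then
$$I_++I_-=-\chi(\partial X),\qquad I_+-I_-=-e([\partial X]),$$
so $I_-=0$. A partition of unity now gives a vector field $v_0$ on $W$ which is
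positively transverse to $\partial X$ and satisfies $\omega(v_0)>0$. (Compare
the proof of \cite[Theorem 3.7]{A1}.)

Choose a thin outer collar of $\partial X$. Extend $v$ to $W$ so that it equals
$v_0$ beyond the collar, and is positively transverse to the levels of the
collar.

\medskip
\noindent\textit{Claim:} The extended field has a global cross-section with
class in $\CC$.

The class $[\partial X]$ is represented by a form which is positive on $v$ in
the open collar, and zero elsewhere. Hence $[\partial X](\mu)\geq0$ for every
invariant probability measure $\mu$. If equality holds, then $\mu$ is a convex
combination of invariant measures supported in $X$ and beyond the collar, so
$\alpha(\mu)>0$. By compactness, $\alpha+m[\partial X]$ is positive on all
invariant probability measures when $m$ is large. This class lies in $\CC$, and
Theorem \ref{sch} proves the claim.
\medskip

Let $\beta\in\CC$ be the corresponding primitive class, and let $F$ be its
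fiber. The return map $f_v:F\to F$ of $v$ is isotopic to the return map $f$ of
$\phi_\CC$.

Let $o$ be a solitary orbit of type $k$, with a lift $\wt o\subset\HH^3$. Let
$g$ generate its stabilizer, with $\beta(g)>0$. Since $\partial X$ is
incompressible, the component $\wt X$ of the pre-image of $X$ containing $\wt o$
is simply connected. Suppose that $g$ preserves a flow line $\ell$ of $v$. Since
$[\partial X](g)=0$ and all crossings are positive, $\ell$ misses the pre-image
of $\partial X$. If $\ell$ were outside $\wt X$, then $g$ would preserve the
component of $\partial\wt X$ separating $\ell$ from $\wt o$. So
$\ell\subset\wt X$, and therefore $\ell=\wt o$.

The element $g$ determines corresponding lifts of $f_v^{\beta(g)}$ and
$f^{\beta(g)}$ to $\wt F$. Their fixed points are the $g$-invariant flow lines
of the two flows. The fixed point class for $f_v$ is a single point of index
$1-k\neq0$. The index of a fixed point class is a homotopy invariant, so the
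class for $f$ also has index $1-k$. A lift of a pseudo-Anosov map has at most
one fixed point. Its index is $1-j$ if it has $j$ prongs and each is preserved,
and is $+1$ if the prongs are rotated (see \cite{JG}). Thus $g$ preserves a
unique flow line $\ell^*$ of $\phi_\CC$, and $\ell^*$ has $k$ prongs.

The stabilizer of $\ell^*$ is cyclic. Each of its elements commutes with $g$,
and so takes $\wt o$ to a $g$-invariant flow line of $v$, which must be $\wt o$.
Hence $\ell^*$ and $\wt o$ have the same stabilizer. This gives the free
homotopy, and shows that $\ell^*$ determines $\wt o$.
\end{proof}

\section{Surfaces with limit sets in a strip}

Let $s\in\Gamma$ be non-trivial, with fixed points $s^\pm$, and let
$J=\langle s\rangle$. Then $\Omega(J)/J$ is a torus. An \textit{$s$-strip} is a
connected, $J$-invariant, open set $U\subset\Omega(J)$ such that $U/J$ is the
interior of an embedded closed annulus whose core represents $s$. The complement
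$Z=\Omega(J)-U$ is connected, and $Z/J$ is a closed annulus. The strip may be
arbitrarily thin, and may spiral in any way.

\begin{lem}\label{strip}
For every $s$-strip $U$, there is a quasi-Fuchsian group $T<\Gamma$ such that
$s\in T$ and $\Lambda(T)\subset U\cup\{s^\pm\}$.
\end{lem}

\begin{proof}
We run a chain of small limit circles along $U$, and use a second family of
circles as a barrier.

Choose an $s$-strip $U_0$ with $\ol{U_0}\subset U\cup\{s^\pm\}$. Choose a finite
sequence of round circles in $U_0$ such that each crosses the next, and the last
crosses the $s$-translate of the first. By Theorem \ref{km}, we may replace them
by nearby limit sets $\Lambda(G_i)\subset U_0$ of quasi-Fuchsian groups, with
consecutive ones still meeting. Then
$$E=\bigcup_i J\Lambda(G_i)$$
is a connected subset of $U_0$. Since $Z/J$ is compact, Theorem \ref{km} also
gives finitely many open Jordan domains $\Delta_l$, bounded by limit sets of
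quasi-Fuchsian groups $G_l'$, such that
$$Z\subset\bigcup_lJ\Delta_l,\qquad \ol{\Delta_l}\cap\ol{U_0}=\emptyset.$$

Let $\mathcal B$ be the set of $g\in\Gamma$ such that $g\,\partial\Delta_l$
meets $E$ for some $l$. If $g\Lambda(G'_l)$ meets $\Lambda(G_i)$, then their
convex hulls come within distance one. Each group acts cocompactly on its hull,
so such elements $g$ make up finitely many double cosets $G_igG'_l$. Thus
$\mathcal B$ is a finite union of sets $JG_igG'_l$, and it is closed by Theorem
\ref{sep}. Since $1\notin\mathcal B$, some finite-index normal subgroup
$\Gamma_0$ misses $\mathcal B$. Since $J\mathcal B=\mathcal B$, the subgroup
$J\Gamma_0$ misses $\mathcal B$ too.

Let $K<J\Gamma_0$ be the finitely generated group generated by $s$ and the
groups $G_i\cap\Gamma_0$. Each generator takes $E$ to a set meeting $E$, so $KE$
is connected. It misses every $\partial\Delta_l$, and contains points outside
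$\Delta_l$, so it misses every $\Delta_l$. Its closure, which is $\Lambda(K)$,
is therefore connected and disjoint from $Z$.

It follows that $K$ is convex cocompact, and that the component $\Omega_0$ of
$\Omega(K)$ containing $Z$ is simply connected. Let $T$ be the stabilizer of
$\Omega_0$ in $K$. Then $s\in T$, and $\Omega_0/T$ is a closed orientable
surface with fundamental group $T$. Since $\Lambda(T)\subset\Lambda(K)$, the
group $T$ is convex cocompact, and hence quasi-Fuchsian.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Outline}${}$

We start with a flat surface of large genus $h$, whose cone points have the
desired proportions and include points with $k_1,\dots,k_r$ prongs. We shall
construct the following:\\
\\
I. a 3-manifold $V$ with a flow, having a distinguished closed orbit for each of
these points, together with a closed surface $S$ of genus $h+1$ which meets each
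of these orbits once;\\
\\
II. a plug $X$ in a cover of $M$, made from two copies of $V$;\\
\\
III. a finite cover of $M$ in which the classes of $S$ and $\partial X$ lie in
the closure of a single fibered cone.\\

These steps occupy Sub-sections \ref{model}, \ref{middle} and \ref{finite}. The
prong criterion then applies, and it remains to count singular points for
fibrations near $[S]$.

\subsection{Arranging things in the model}\label{model}${}$

Fix $h\geq3$ and integers $k_1,\dots,k_n\geq2$ with $\sum(k_i-2)=4h-4$. By Masur
and Smillie \cite{MS}, there is a holomorphic quadratic differential on a closed
surface $S_0$ of genus $h$, with cone angle $k_i\pi$ at distinct points $p_i$
and no other cone points. Rotate it so that no horizontal or vertical segment
has both endpoints among the $p_i$. Then each of the $k_i$ vertical and $k_i$
horizontal rays leaving $p_i$ is dense.

Choose a compact initial segment of each ray, so long that each segment crosses
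one of the other direction away from the $p_i$. Then choose a short horizontal
segment $\sigma_-$ and a short vertical segment $\sigma_+$, disjoint from each
other and from the initial segments. We choose them generically, so that neither
is contained in one of the rays and no ray meets their endpoints. Slit $S_0$
open along $\sigma_\pm$, to get a surface $S_1$ with two boundary circles
$\partial_\pm$.

In $S_1$, every vertical ray ends on $\partial_-$, and every horizontal ray ends
on $\partial_+$. We call these compact rays \textit{arms}. The vertical arms at
$p_i$ form its \textit{vertical star}, and similarly for the horizontal ones.
Stars of the same direction are disjoint, and every arm crosses a star of the
other direction away from the $p_i$.

For small $\delta$, thicken the vertical stars horizontally by $\delta$ to get
disjoint discs $A_i$. Thicken the horizontal stars vertically to get disjoint
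discs $B_i$. In each quadrant at $p_i$ there are flat coordinates
$\xi,\eta\geq0$ in which
$$A_i=[0,\delta]\times[0,L],\qquad B_i=[0,L']\times[0,\delta],$$
where $L$ and $L'$ are the lengths of the arms bounding the quadrant. Define a
diffeomorphism $\theta_i:A_i\to B_i$, preserving each quadrant, by
$$\theta_i(\xi,\eta)=(\rho(\xi),\tau(\eta)).$$
Here $\rho$ depends only on the horizontal arm, and $\tau$ only on the vertical
arm. We require $\rho(\xi)>\xi$ and $\tau(\eta)<\eta$ for $\xi,\eta>0$. To make
$\theta_i$ smooth, we take both functions infinitely tangent to the identity at
$0$. Every iterate of $\theta_i$ has index $1-k_i$ at $p_i$. Note that
$\theta_i$ takes the $k_i$ vertical sides of $A_i$ to the $k_i$ ends of $B_i$ on
$\partial_+$. It takes the ends of $A_i$ on $\partial_-$ to the horizontal sides
of $B_i$.

Let $r_\pm:S_1\to[0,1]$ be the coordinate on a thin collar of $\partial_\pm$,
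equal to $0$ on $\partial_\pm$ and to $1$ off the collar. The two collars are
disjoint, the collar of $\partial_+$ misses the $A_i$, and that of $\partial_-$
misses the $B_i$. Put
$$Q=\{(z,t)\in S_1\times[0,1]:\ 1-r_-(z)\leq t\leq r_+(z)\}.$$
This is a copy of $S_1\times I$ with two slanted sides. Let $V$ be obtained from
$Q$ by identifying $(z,1)$ with $(\theta_iz,0)$, for all $i$ and all $z\in A_i$.
The field $\partial/\partial t$ defines a flow on $V$, with closed orbits
$o_i=\{p_i\}\times[0,1]$ of type $k_i$.

The flow leaves $V$ through a surface $R_+$. This is the upper boundary of $Q$,
a copy of $S_1$, with the $A_i$ removed and their vertical sides glued to the
ends of the $B_i$. The flow enters through a surface $R_-$, described
symmetrically. The two surfaces meet along closed curves, made of the arcs of
$\partial_--\bigcup A_i$ and $\partial_+-\bigcup B_i$. Each $R_\pm$ is locally a
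graph over a transversal to the flow. After adding short flow collars and
smoothing, we may therefore suppose that the $R_\pm$ are smooth and transverse
to the flow, and are separated in $\partial V$ by annuli made of flow segments.
We call these annuli \textit{sutures}.

\begin{lem}\label{V}
The core of each suture is non-trivial in $\pi_1V$. If a non-trivial
$g\in\pi_1V$ preserves a lift $\wt o$ of some $o_i$, then $g$ preserves no other
flow line in $\wt V$, and no component of the pre-image of $R_+$ or of $R_-$.
\end{lem}

\begin{proof}
The space $\wt V$ is a union of copies of $\wt Q$, called \textit{blocks}, glued
along discs. The dual graph $\mathcal T$ is a tree. For a lift $p\in\wt S_1$ of
some $p_i$, write $A(p)$ and $B(p)$ for the lifts of $A_i$ and $B_i$ centered at
$p$. In $\wt S_0$, a vertical leaf and a horizontal leaf, singular or not, meet
in at most one point. Mapping $\wt S_1$ to $\wt S_0$, we deduce:
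\begin{itemize}
\item[i.] a vertical star meets each horizontal star, and each lift of
$\partial_-$, at most once, and symmetrically for horizontal stars;
\item[ii.] $A(p)\cap B(p)$ is the central polygon $\{\xi,\eta\leq\delta\}$.
\end{itemize}

A lifted suture crosses a block along an arc of a lift of $\partial_\pm$. By
(i), this arc joins two different gluing discs. So the lifted suture traces a
path in $\mathcal T$ without backtracking, and cannot close up.

A complete flow line also traces a path without backtracking. If the flow line
is $g$-invariant, this path is the axis of $g$, so the line crosses the same
discs as $\wt o$. By (ii), it gives a bi-infinite orbit of $\theta_i$ in the
central polygon. The only such orbit is $p_i$. So the line is $\wt o$.

Now consider the pre-image $\wt R_+$. Its intersection with a block is a copy of
$\wt S_1$ with all the $A(p)$ removed. Call the components \textit{tiles}. Tiles
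in adjacent blocks are joined along arcs in the boundary of a gluing disc. These
arcs are the vertical sides of some $A(p')$ in the lower block, and the ends of
some $B(p)$ in the upper block.

Different vertical sides of $A(p')$ lie in different tiles, since they cut off
disjoint parts of $\wt S_1$. Each horizontal arm at $p$ is crossed, away from
$p$, by a vertical star. By (i), this star meets the horizontal star of $p$
nowhere else. It therefore separates the end of that arm from the ends of the
other arms, and from $A(p)$. Consequently:
\begin{itemize}
\item[iii.] no tile meets a gluing disc in two different arcs;
\item[iv.] no tile contains both an end of $B(p)$ and a side of $A(p)$.
\end{itemize}

By (iii), a sequence of adjacent tiles which never immediately recrosses an arc
traces a path in $\mathcal T$ without backtracking. So the adjacency graph of
the tiles in a component of $\wt R_+$ embeds in $\mathcal T$ as a subtree. If
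$g$ preserves the component, this subtree contains the axis of $g$. Take a block
on the axis, which $\wt o$ crosses at $p$. The tile in this block meets both
gluing discs crossed by $\wt o$, namely $B(p)$ and $A(p)$. This contradicts
(iv). The argument for $R_-$ is symmetric.
\end{proof}

The level $Q\cap\{t=1/2\}$ is a copy of $S_1$, with boundary circles
$c_\pm\subset R_\pm$. Choose thin annular neighborhoods of $c_\pm$ in the slanted
sides. Join them by a copy of $(\text{annulus})\times I$, matching the values of
$t$, so that the result $Y_0\supset V$ is orientable. The middle level extends
across the new piece to a closed surface $S\subset Y_0$, with
$$\chi(S)=\chi(S_0)-2=-2h.$$
We co-orient $S$ by $t$, so that each $o_i$ crosses it once, positively.

The manifold $Y_0$ is simply $S\times I$, with $n$ discs in the top identified
with $n$ discs in the bottom. The $o_i$ are the images of vertical arcs. The
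sutures remain in $\partial Y_0$. They are essential there, since
$\pi_1V=\pi_1S_1*F_n$ injects into $\pi_1Y_0=\pi_1S*F_n$.

\subsection{Arranging things in an infinite cover}\label{middle}${}$

We now return to the data of Theorem \ref{main}. The frame flow of $M$ has a
dense orbit, so there is a co-oriented plane in $\HH^3$ which is crossed
positively by a lift of each $\gamma_i$. Applying Theorem \ref{km} near its
boundary, we get a quasi-Fuchsian group $G_0<\Gamma$, with complementary domains
$\Omega^\pm$, and elements $g_i$ representing $\gamma_i$, such that the
attracting point $g_i^+$ lies in $\Omega^+$ and the repelling point $g_i^-$ lies
in $\Omega^-$.

Let $G<G_0$ be a subgroup of large finite index, and write its genus as $h+1$.
Put $c=\sum_{i\leq r}(k_i-2)$. Extend $k_1,\dots,k_r$ by adding
$\lfloor w_k(4h-4-c)/(k-2)\rfloor$ copies of each $k\geq3$, and then enough
copies of $3$ to give a list $k_1,\dots,k_n$ with $\sum(k_i-2)=4h-4$. Let $n_k$
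be the number of entries equal to $k$. If $h$ is large, then
\begin{equation}\label{choice}
\sum_{k\geq3}\left|\frac{(k-2)n_k}{4h}-w_k\right|+\frac1h<\epsilon.
\end{equation}
Fix such an $h\geq3$, and construct $V$ and $Y_0$ from this list.

\begin{lem}\label{Y0}
There is a convex cocompact $H<\Gamma$ and a diffeomorphism $Y_0\cong\ol M_H$,
under which $o_i$ represents a positive power of $\gamma_i$ for each $i\leq r$.
\end{lem}

\begin{proof}
The points $g_i^\pm$, for $i\leq r$, lie in distinct $G$-orbits, because the
$\gamma_i$ are distinct and primitive. Pairs of fixed points are dense in
$S^2_\infty\times S^2_\infty$. So we may choose $g_{r+1},\dots,g_n$ with
$g_i^\pm\in\Omega^\pm$, keeping all $2n$ orbits distinct.

For large $m$ there are small half-balls $D_i^\pm$ about $g_i^\pm$, which embed
disjointly in $\ol M_G\cong S\times I$, such that $g_i^m$ takes the closure of
the complement of $D_i^-$ onto $D_i^+$. Remove these half-balls, and glue the
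cuts by the $g_i^m$. The result is a Kleinian manifold $\ol M_H$, obtained from
$S\times I$ by identifying $n$ discs in the top with $n$ discs in the bottom.
The loop $g_i^m$ comes from an arc joining the $i$-th pair of discs. Homotope
these arcs, relative to their endpoints, to be disjoint and monotone in $I$.
After a change of product structure they are vertical, which gives the required
diffeomorphism.
\end{proof}

Take two copies $Y_0^1,Y_0^2$ of $Y_0$. In the second copy, reverse the flow and
the co-orientation of $S$. For each suture we shall choose a compact, connected,
orientable surface $P$ with two boundary components, and glue the two annuli of
$\partial P\times I$ to the two copies of the suture. The gluing is to match the
flow on the sutures with the flow of $P\times I$ in the $I$ direction. Put
$$X=V^1\cup V^2\cup\bigcup(P\times I),\qquad
  Y=Y_0^1\cup Y_0^2\cup\bigcup(P\times I).$$
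Then $X$ is a plug, and $Y$ is $X$ with two thickened annuli attached.

\begin{lem}\label{Y}
The surfaces $P$ can be chosen so that $Y$ embeds $\pi_1$-injectively in a cover
of $M$, in such a way that each copy of $Y_0$ maps to $M$, up to homotopy, as in
Lemma \ref{Y0}.
\end{lem}

\begin{proof}
Identify $Y_0$ with $\ol M_H$. Let $a$ be a suture. Push its interior slightly
into $Y_0$, to get a properly embedded annulus $b$ which cuts off a solid torus
$d$. We take these solid tori to be disjoint for different sutures. Removing
them does not change $Y_0$, except that $b$ replaces $a$.

Let $s\in H$ represent the core of $a$, and let $J=\langle s\rangle$. Then $d$
lifts homeomorphically to the solid torus $\ol M_J$. There the annulus $b$ is
longitudinal, so the closure $d'$ of the complement of $d$ is also a region of
parallelism between $b$ and a boundary annulus. The interior of $a$ lifts to an
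$s$-strip $U$. Let $T$ be given by Lemma \ref{strip}. The part of $d'$ at
infinity is $(\Omega(J)-U)/J$, so $d'$ is a compact subset of
$(\HH^3\cup\Omega(T))/J$.

Since $J$ is separable in $T$, we may replace $T$ by a finite-index subgroup
containing $J$, so that $d'$ embeds in $\ol M_T$. The closure of its complement
is a product $F\times I$, where $F$ is a closed surface and $b$ is an essential
annulus in $F\times\{0\}$. We may assume that $b$ is non-separating. (If it
separates, take a double cover which is non-trivial on both sides, and choose
one lift of $d'$.)

Now pass to the double cover dual to the core of $b$. It contains two lifts of
$d'$. Removing them leaves a product $\widehat F\times I$, with two copies
$b^1,b^2$ of $b$ in $\widehat F\times\{0\}$. Glue $b^j$ to the annulus $b$ in
$Y_0^j-d$. Near $b$, the first piece lies on the side of $d$ and the second on
the side of $d'$, so the pieces fit together. Doing this for all sutures
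produces a Kleinian manifold $\ol M_{H'}$ with $H'<\Gamma$.

The annuli $b^1,b^2$ cut $\widehat F$ into two parts, which are exchanged by the
covering involution. Discard one of them, together with its product with $I$,
and let $P$ be the other. What is left of $\widehat F\times I$ is diffeomorphic
to $P\times I$, with $b^1\cup b^2$ corresponding to $\partial P\times I$. The
surface $P$ is adjacent to opposite sides of $b$ in its two copies. So, after
labelling, $P\times\{1\}$ joins $R_+^1$ to $R_-^2$, and $P\times\{0\}$ joins
$R_-^1$ to $R_+^2$. Since the flow on $V^2$ is reversed, this is the required
gluing.

We have obtained $Y$ by cutting $\ol M_{H'}$ along $\pi_1$-injective annuli. So
it is $\pi_1$-injective, and we push it into the interior.
\end{proof}

\begin{lem}\label{solitary}
Both copies of each $o_i$ are solitary in $X$.
\end{lem}

\begin{proof}
The sutures are essential on both sides. So $\wt X$ is a tree of copies of
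$\wt V$ and of spaces $\wt P\times I$, glued along lifted sutures. Let $g\neq1$
preserve a lift $\wt o\subset\wt V$. By Lemma \ref{V}, $g$ preserves no component
of $\wt R_\pm$ in $\wt V$, and hence no lifted suture of $\wt V$.

A flow line or boundary component of $\wt X$ which misses $\wt V$ is separated
from $\wt V$ by a unique one of these lifted sutures, so it is not
$g$-invariant. A flow line which meets $\wt V$ is contained in it, and Lemma
\ref{V} applies. Finally, a boundary component which meets $\wt V$ does so in a
single component of $\wt R_\pm$. Indeed, it contains at most one boundary line
of each lifted suture, and a path which leaves $\wt V$ through a lifted suture
must return through the same one. So this boundary component is not
$g$-invariant either.
\end{proof}

\subsection{Arranging things in a finite cover}\label{finite}${}$

Let $\Sigma_+$ and $\Sigma_-$ be the parts of $\partial X$ through which the
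flow leaves and enters. They are homologous. Let $S^*=S^1\cup S^2\subset Y$ be
the union of the two copies of $S$.

The group $\pi_1Y<H'$ is convex cocompact. By Lemma \ref{Y} and Theorem
\ref{sep}, there is a finite cover $M'$ of $M$ in which $Y$ embeds, such that
$\pi_1M'$ retracts onto $\pi_1Y$.

\begin{lem}\label{norm}
In $M'$ we have $x([S^*]+[\Sigma_+])=-\chi(S^*)-\chi(\Sigma_+)$.
\end{lem}

\begin{proof}
Each of $\Sigma_\pm$ is a copy of $\partial V$ in which every suture has been
replaced by its surface $P$. So they are connected, and have the same negative
Euler characteristic. Each contains one copy of $c_+$ and one of $c_-$. The
union of these two curves does not separate $\partial V$, because the gluings
$\theta_i$ join the upper and lower halves of $\partial Q$. Hence it does not
separate $\Sigma_\pm$.

The two thickened annuli in $Y-X$ identify neighborhoods of these curves in
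$\Sigma_+$ with neighborhoods of those in $\Sigma_-$. Since $Y$ is oriented, the
identification reverses boundary orientations. By the classification of
surfaces, it extends to a diffeomorphism $\Sigma_+\to\Sigma_-$ which does the
same. Gluing by this map, we get a closed, oriented 3-manifold $N$ with a flow,
and a map $Y\to N$ which collapses the thickened annuli.

The image of $S^*$ in $N$ can be smoothed to be transverse to the flow. To see
this, project along the flow in $Q$. A collar of $c_+$ in the middle level goes
to the half $t\geq1/2$ of the annulus about $c_+$, while a collar of $c_-$ goes
to the half $t\leq1/2$ of the annulus about $c_-$. The gluing preserves $t$, so
there is no fold.

Every orbit in $N$ crosses $S^*\cup\Sigma_+$ in both forward and backward time,
since an orbit which stays in $X$ crosses $S^*$ once per unit time. The oriented
cut-and-paste sum of $S^*$ and $\Sigma_+$ is therefore a global cross-section.
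So $N$ is a surface bundle, and the sum is a union of fibers, of total Euler
characteristic $\chi(S^*)+\chi(\Sigma_+)<0$. Thus $N$ is aspherical, and the
class of the sum has norm $-\chi(S^*)-\chi(\Sigma_+)$ in $N$, by \cite{T}.

The homomorphism $\pi_1M'\to\pi_1Y\to\pi_1N$ is induced by a map $M'\to N$ which
extends $Y\to N$ up to homotopy. This map does not increase the norm, which
gives the lower bound. The upper bound is the triangle inequality.
\end{proof}

By Theorem \ref{agol}, there is a finite cover $W\to M'$, of degree $D$ say, in
which the pull-back of $[S^*]+[\Sigma_+]$ lies in the closure of a fibered cone
$\CC$. Let $e$ be the Euler class of $\CC$, and denote pre-images in $W$ by a
subscript. By Lemma \ref{norm} and \eqref{euler},
$$e([S^*_W])+e([\Sigma_{+,W}])=\chi(S^*_W)+\chi(\Sigma_{+,W}).$$
For each of the two surfaces separately, we have $-e\leq x\leq-\chi$. So
equality holds for both. Hence
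$$[S^*_W]\in\ol\CC,\qquad x([S^*_W])=4hD,\qquad
  e([\partial X_W])=\chi(\partial X_W).$$

We can now apply the prong criterion to $X_W$. No component of $\partial X_W$ is
a fiber, since its group lies in a conjugate of $H'$. So condition (a) holds.
Condition (b) holds because $[S^*_W](\mu)=1$ for every invariant probability
measure $\mu$ in $X_W$. By Lemmas \ref{prong} and \ref{solitary}, the components
of the pre-images of the orbits $o_i^1,o_i^2$ are freely homotopic to distinct
closed orbits of $\phi_\CC$, and those coming from $o_i$ have exactly $k_i$
prongs. Together with Lemma \ref{Y0}, applied to the first copy, this proves
conclusion (2) for every fibration in $\CC$.

For $k\geq3$, let $z_k\in H_1(W)$ be the sum of the $k$-pronged orbits of
$\phi_\CC$. Only finitely many $z_k$ are non-zero. Define continuous functions
on $\ol\CC-\{0\}$, constant on rays, by
$$w_k(u)=\frac{(k-2)\,u(z_k)}{2x(u)}.$$
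If $u\in\CC$ is a primitive integral class, with monodromy $f$, then
$u(z_k)=\delta_k(f)$, and so $w_k(u)=w_k(f)$. By continuity, $w(u)$ is a
probability vector for every $u\in\ol\CC-\{0\}$.

The class $[S^*_W]$ is non-negative on every closed orbit of $\phi_\CC$. The
$k$-pronged orbits which we have found have total intersection number $2Dn_k$
with it. Therefore
$$w_k([S^*_W])\geq\frac{(k-2)\cdot2Dn_k}{8hD}=\frac{(k-2)n_k}{4h}.$$
The left sides sum to $1$, and the right sides sum to $1-1/h$. So the
differences sum to $1/h$, and \eqref{choice} gives
$$\sum_k|w_k([S^*_W])-w_k|<\epsilon.$$
The same inequality holds for every primitive integral class in $\CC$ whose ray
is close enough to that of $[S^*_W]$. This proves conclusion (1), and finishes
the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Take $w$ concentrated at $k$. Then fewer than $\epsilon(4g-4)$ singular points
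have a number of prongs other than $k$, and at most $(4g-4)/(k-2)$ have $k$
prongs. Letting $\epsilon\to0$ gives (1), and also letting $k\to\infty$ gives
(2). The genus can be taken arbitrarily large, because $k_1-2\leq4g-4$ and $k_1$
is ours to choose.

For (3), apply conclusion (2) to the primitive geodesic underlying $\gamma$.
After conjugating the cover, a power of $\gamma$ preserves a $k$-pronged flow
line. The Cannon--Thurston map identifies two points of the circle exactly when
they are endpoints of one stable or one unstable leaf \cite{CT}. The stable and
unstable leaves of this flow line each have $k$ endpoints. These two sets map to
distinct points fixed by a power of $\gamma$, which are the two fixed points of
$\gamma$.
\end{proof}

\end{document}
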